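\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ML}{P_{\mathrm{ML}}}
\newcommand{\LP}{P_{\mathrm{LP}}}
\newcommand{\hx}[1]{\mathtt{#1}}

\begin{document}
\title{On Optimal and Iterative Decoding of Linear Tail-Biting Trellises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tail-biting trellis can have as few as the square root of the number of states of a conventional one. The standard optimal decoders lose this gain, since they traverse the trellis once for each initial state. We show that the gain can be kept. For every linear trellis and every memoryless channel, the posterior distribution of the codeword can be sampled exactly in expected time linear in the trellis size. Hence word and symbol error probabilities within a factor $1+\varepsilon$ of the optimum are attained at linear cost. On symmetric channels the word error guarantee is met deterministically in near-linear worst-case time, and exact maximum-likelihood decoding takes near-linear expected time whenever the union--Bhattacharyya bound is bounded by a constant. A reduction from Max-3-SAT shows that the last statement is unlikely to hold in the worst case.

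Next, we turn to iterative decoding and bound the AWGN pseudodistance of a binary linear trellis in terms of its slope. We prove that for almost all trellises of any given rate and relative constraint length the pseudodistance equals the minimum distance. We also prove that the 16-state Golay trellis has pseudodistance $8$, which answers a question going back to Forney, Koetter, Kschischang and Reznik.
\end{abstract}

\section{Introduction}

The reason for representing a code by a \textit{tail-biting trellis} is to decode it more cheaply. Such a trellis can be much smaller than the minimal conventional one. The Golay code, for instance, needs $16$ states in place of $256$ \cite{CFV}. This led to the minimality theory of Koetter/Vardy \cite{KV} and to the classification of minimal linear trellises by Conti/Boston \cite{CB}.

Whether the smaller trellis really gives a cheaper decoder of the same quality has remained unclear. Write $|T|$ for the number of edges of a trellis $T$ and $V_0$ for its set of initial vertices. Maximum-likelihood (ML) decoding is done by one Viterbi run for each initial vertex \cite{MW}, at cost $|V_0||T|$. Reuven/Be'ery \cite{RB} showed that this method cannot improve on the minimal conventional trellis, and so optimal decoding is regarded as gaining nothing from tail-biting (see the introduction of \cite{CB}).

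Many faster decoders have been proposed, such as \cite{AH,MS,SKS,SLF}, and they perform well in simulations. As far as we know, none has been proved to be both fast and close to optimal on all linear trellises. Iterative decoders in particular can be misled by \textit{pseudocodewords} \cite{W,FKKR,FKMT}, and Conti/Boston showed that even minimal trellises with the same graph may have different ones.

In this paper we prove that every linear trellis can be decoded essentially optimally at a cost proportional to its size. We then prove that for most binary linear trellises, and for the Golay trellis, pseudocodewords cause no loss of distance on the Gaussian channel.

\subsection{Contents and contributions of the paper}

\textbf{Section 2} (\textit{Preliminaries}): We fix the notation and the cost model.

\medskip
\textbf{Section 3} (\textit{Optimal decoding at the cost of the trellis size}): We answer the following questions.
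\begin{enumerate}
\item Can the factor $|V_0|$ be removed without giving up optimality?
\item Can this be done with a guaranteed running time?
\item Can the ML codeword itself be found at this cost?
\end{enumerate}
Theorem \ref{sample} and Corollary \ref{errors} answer 1) positively, for word and for symbol errors, on every memoryless channel. Theorem \ref{list} answers 2) for word errors on symmetric channels. Theorem \ref{exact} answers 3) when the union--Bhattacharyya bound is small. We leave 3) open at higher noise levels.

The algorithms are assembled from known parts: rejection sampling and the list Viterbi algorithm \cite{SS}. Searching through non-closed paths, and viewing a linear trellis through cosets, are also established \cite{SKS,YLPW}. What is new is the guarantees. The counting step in Theorem \ref{list} adapts a lemma of Evseev \cite{Ev} and Dumer \cite{D}, who used it to decode general linear codes (see also the supercode decoding of \cite{BKT}). The estimate in Theorem \ref{exact} is in the spirit of Ar{\i}kan's guessing bound \cite{Ar}.

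\medskip
\textbf{Section 4} (\textit{Exact decoding in the worst case}): We show that if all received words could be ML decoded in time $|T|^{\gamma}$ with $\gamma<3/2$, then Max-3-SAT could be solved exponentially faster than by exhaustive search.

\medskip
\textbf{Section 5} (\textit{Pseudocodewords of linear trellises}): We prove that the AWGN pseudodistance is at least $\min\{d,4\alpha/3\}$, where $d$ is the minimum distance and $\alpha$ is the slope of the trellis. We deduce that it equals $d$ for almost all trellises in the usual random ensemble (Theorem \ref{random}). This contrasts with Tanner graphs, where for most codes no parity-check matrix has this property \cite{ZSF}.

We then treat the Golay trellis. No pseudocodeword of AWGN weight below $8$ was found in \cite{FKKR}, and Boston \cite{B} records the determination of its pseudodistance as a well-known open question. Theorem \ref{golay} shows that the answer is $8$.

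\medskip
\textbf{Appendix A} (\textit{Branches of the Golay trellis}): This contains the one finite computation we need, in a form that can be checked by hand.

\section{Preliminaries}

\subsection{Basics on trellises}

Let $\FF$ be a finite field. A \textit{trellis} $T$ of length $n$ has vertex sets $V_i$ and edge sets $E_i\subseteq V_i\times\FF\times V_{i+1}$, $i\in\ZZ_n$. The middle entry of an edge is its \textit{label}. Each vertex is assumed to have an incoming and an outgoing edge. The trellis is \textit{linear} if the $V_i$ are finite $\FF$-vector spaces and the $E_i$ are subspaces. Its \textit{size} is $|T|:=\sum_i|E_i|$.

A \textit{lap} is a path of length $n$ starting in $V_0$, and a \textit{cycle} is a lap that ends where it starts. We write $\PP(T)$ and $\SSS(T)$ for the sets of laps and of cycles, and $L(p)\in\FF^n$ for the label sequence of a lap $p$. The trellis represents the code $C(T):=L(\SSS(T))$. It is \textit{one-to-one} if $L$ is injective on $\SSS(T)$, as is the case for all minimal linear trellises \cite{KV}. We put
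$$\kappa:=|\PP(T)|/|\SSS(T)|.$$
In Section 3 we choose the time origin so that $V_0$ is a smallest vertex set.

\begin{obs}\label{index}
If $T$ is linear then $\SSS(T)$ is a subspace of $\PP(T)$ with $\kappa\le|V_0|$ cosets. In particular $n\kappa\le|T|$.
\end{obs}
\begin{proof}
The cycles form the kernel of the linear map $\PP(T)\to V_0$ that sends a lap to its last vertex minus its first. Also $|V_0|\le|V_i|\le|E_i|$ for all $i$.
\end{proof}

We will use \textit{products of elementary trellises} \cite{KV,CB}. Take words $g^1,\dots,g^k\in\FF^n$. For each $j$ take a cyclic interval containing the support of $g^j$, with at least $2$ and at most $n-1$ elements, called its \textit{span}. An edge of the product at time $t$ is a choice of $u_j\in\FF$ for each $j$ whose span contains $t$, and its label is $\sum_ju_jg^j_t$. A vertex at time $t$ records the $u_j$ whose span contains both $t-1$ and $t$. This trellis is linear, and its cycles correspond to the vectors $u\in\FF^k$.

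\subsection{Channels and costs}

A \textit{memoryless channel} is given by probability densities $W_i(\cdot|a)$, $i\in\ZZ_n$, $a\in\FF$. For discrete outputs, integrals below are sums. The \textit{likelihood} of a lap $p$ with labels $x_0,\dots,x_{n-1}$ is
$$W_y(p):=\prod_iW_i(y_i|x_i),\qquad\text{so that}\qquad\int W_y(p)\,dy=1.$$
The channel is \textit{symmetric} if the additive group of $\FF$ acts on the outputs by measure-preserving maps $y\mapsto y+a$ with $W_i(y+a|b+a)=W_i(y|b)$. The binary symmetric, erasure and binary-input AWGN channels are examples.

We transmit the labels of a uniformly random cycle, which for linear $T$ is a uniformly random codeword. We write $\ML$ for the word error probability of ML decoding. A decoder is given $T$ and the numbers $W_i(y_i|a)$. As is usual for the Viterbi and BCJR algorithms, we count operations on real numbers, and drawing a uniform random number is one operation. \textit{Expected times are averaged over the codeword, the noise and the coins of the decoder.}

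We need two standard algorithmic facts.
\begin{itemize}
\item After preprocessing in time linear in its support, a finite distribution can be sampled in constant time \cite{Vo}.
\item The laps can be listed one by one in order of nonincreasing likelihood, the first $j$ of them in time $O((|T|+jn)\log(|T|+j))$. This is the enumeration of shortest paths \cite{Ep} in the acyclic graph obtained by cutting $T$ at $V_0$.
\end{itemize}

\section{Optimal decoding at the cost of the trellis size}

\subsection{Exact sampling from the posterior}

Put
$$Z(y):=\sum_{\lambda\in\SSS(T)}W_y(\lambda),\qquad Z^*(y):=\sum_{p\in\PP(T)}W_y(p).$$
The posterior probability of a cycle $\lambda$ is $W_y(\lambda)/Z(y)$. The sum $Z^*(y)$ takes one pass through the trellis, whereas the usual computation of $Z(y)$ takes $|V_0|$ passes. The ratio $Z^*(y)/Z(y)$ can be arbitrarily large. The point is that the channel rarely produces words for which it is.

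\begin{thm}\label{sample}
Let $T$ be a linear trellis and consider any memoryless channel. There is an algorithm which, given $y$ and $m\ge1$, returns $m$ independent cycles, each distributed exactly according to the posterior. Its expected time is
$$O(|T|+mn\kappa)=O(m|T|),$$
with an absolute implied constant.
\end{thm}
\begin{proof}
Put $F_0(v):=1$ for $v\in V_0$, and for $i=0,\dots,n-1$ compute
$$F_{i+1}(v'):=\sum_{(v,a,v')\in E_i}F_i(v)W_i(y_i|a).$$
Then $\sum_vF_n(v)=Z^*(y)$. A \textit{trial} draws a last vertex $v$ with probability $F_n(v)/Z^*(y)$ and walks backwards. From a vertex $v'$ at time $i+1$ it takes the edge $(v,a,v')$ with probability $F_i(v)W_i(y_i|a)/F_{i+1}(v')$. The product of these probabilities telescopes, so a lap $p$ is drawn with probability $W_y(p)/Z^*(y)$. Preparing all the distributions costs $O(|T|)$, and each trial then costs $O(n)$.

We repeat trials until $m$ cycles have been drawn. Given $y$, these cycles are independent with law $W_y(\lambda)/Z(y)$, and the mean number of trials is $mZ^*(y)/Z(y)$. The received word has density $Z(y)/|\SSS(T)|$. Therefore
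$$\EE\,\frac{Z^*(y)}{Z(y)}=\frac1{|\SSS(T)|}\int_{Z(y)>0}Z^*(y)\,dy\le\frac{|\PP(T)|}{|\SSS(T)|}=\kappa .$$
Observation \ref{index} concludes the proof.
\end{proof}

\subsection{Word and symbol errors}

Good codes have very small error probabilities, so an additive approximation of the optimum would be of little use. Exact samples give a multiplicative one.

\begin{cor}\label{errors}
Let $T$ be a linear trellis, consider any memoryless channel, and draw $m$ samples as in Theorem \ref{sample}.
\begin{enumerate}
\item The decoder that returns a most likely codeword among the samples has word error probability at most $(1+1/m)\ML$.
\item Let $f$ be a function on $\SSS(T)$, such as a code symbol or an information symbol, and let $m\ge16$. The decoder that returns a most frequent value of $f$ among the samples errs with probability at most $1+4/\sqrt m$ times that of the maximum a posteriori (MAP) decoder for $f$.
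\end{enumerate}
So a factor $1+\varepsilon$ costs expected time $O(|T|/\varepsilon)$ for words, and $O(|T|/\varepsilon^2)$ for all symbols at once.
\end{cor}
\begin{proof}
We prove both bounds for each fixed $y$. Let $\pi$ be the posterior law of the quantity to be estimated, let $a$ be a most likely value, and put $\eta:=1-\pi(a)$. The optimal error probability is $\eta$. Given $y$, our estimate $\hat a$ is independent of the transmitted cycle, so its excess error probability is $\EE[\pi(a)-\pi(\hat a)]$.

In 1) there is no excess if $a$ is among the samples. Hence the excess is at most $(1-\eta)\eta^m\le\eta/m$.

In 2) let $\hat\pi$ be the empirical law of the sampled values. Since $\hat\pi(\hat a)\ge\hat\pi(a)$, we have $\pi(a)-\pi(\hat a)\le\sqrt2\,\|\hat\pi-\pi\|_2$. Moreover
$$\EE\|\hat\pi-\pi\|_2^2=\frac{1-\|\pi\|_2^2}{m}\le\frac{2\eta}m .$$
So the excess is at most $2\sqrt{\eta/m}$, which is at most $4\eta/\sqrt m$ when $\eta\ge1/4$. Now let $\eta<1/4$. If $\hat a\ne a$ then at least half of the sampled values differ from $a$. By Chebyshev's inequality this has probability at most $16\eta/m\le4\eta/\sqrt m$.
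\end{proof}

\subsection{Decoding in bounded time}

The \textit{$N$-lap decoder} lists the $N$ most likely laps in order and returns the first cycle among them. If there is none, it declares an error. Whenever it returns a cycle, that cycle is an ML decision.

\begin{thm}\label{list}
Let $T$ be a one-to-one linear trellis, let the channel be symmetric, and let $N>\kappa$. With any rule for breaking ties, the $N$-lap decoder has word error probability at most
$$\Bigl(1+\frac{\kappa}{N-\kappa}\Bigr)\ML .$$
In particular, for $0<\varepsilon\le1$ the error probability $(1+\varepsilon)\ML$ is attained deterministically, in time $O(\varepsilon^{-1}|T|\log(|T|/\varepsilon))$ for every received word.
\end{thm}
\begin{proof}
Write $\SSS=\SSS(T)$. For a coset $\Gamma$ of $\SSS$ in $\PP(T)$, let $Z_\Gamma(y)$ be the sum and $b_\Gamma(y)$ the maximum of the likelihoods of its laps. Let $\vartheta(y)$ be the $N$-th largest likelihood of a lap, counted with multiplicity, or $0$ if there are fewer than $N$ laps. Put
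$$A_\Gamma:=\int(Z_\Gamma-b_\Gamma)\,dy,\qquad B_\Gamma:=\int_{b_\Gamma\le\vartheta}b_\Gamma\,dy .$$
Then $\ML=A_\SSS/|\SSS|$. If $b_\SSS(y)>\vartheta(y)$, the decoder makes an ML decision. Its error probability is therefore at most $(A_\SSS+B_\SSS)/|\SSS|$.

For any lap $p$, the substitution $y\mapsto y+L(p)$ preserves the measure, and $W_{y+L(p)}(p'+p)=W_y(p')$ for all laps $p'$. So it leaves $\vartheta$ unchanged and carries $Z_\Gamma,b_\Gamma$ to $Z_{\Gamma+p},b_{\Gamma+p}$. Hence $A_\Gamma$ and $B_\Gamma$ do not depend on $\Gamma$.

Now fix $y$ with $\vartheta(y)>0$, and delete one most likely lap from each of the $\kappa$ cosets. At least $N-\kappa$ laps of likelihood at least $\vartheta(y)$ remain. Thus
$$\sum_{\Gamma:\,b_\Gamma\le\vartheta}b_\Gamma\le\kappa\vartheta\le\frac{\kappa}{N-\kappa}\sum_\Gamma(Z_\Gamma-b_\Gamma),$$
and this is trivially true also when $\vartheta(y)=0$. Integrating gives $B_\SSS\le\frac{\kappa}{N-\kappa}A_\SSS$. For the last claim take $N=\lceil(1+1/\varepsilon)\kappa\rceil$ and use $n\kappa\le|T|$.
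\end{proof}

\begin{ex}
Take a tail-biting convolutional code given by a one-to-one trellis with $2^\nu$ states. A list of $11\cdot2^\nu$ laps brings the word error probability within $10\%$ of $\ML$, for every block length and every signal-to-noise ratio. For a fixed rate, the work per symbol is of order $2^\nu$ up to a logarithmic factor, in place of $2^{2\nu}$.
\end{ex}

\subsection{Exact maximum-likelihood decoding}

Suppose that $\int\sqrt{W_i(y|a)W_i(y|b)}\,dy$ depends only on $a-b$, and call it $\beta_i(a-b)$. This holds for all symmetric channels and for all binary-input channels. The \textit{union--Bhattacharyya bound} on $\ML$ is
$$U:=\sum_{0\ne c\in C(T)}\ \prod_i\beta_i(c_i).$$

\begin{thm}\label{exact}
For a one-to-one linear trellis and a channel as above, there is a deterministic algorithm that always returns an ML codeword and has expected time $O((1+U)|T|\log|T|)$.
\end{thm}
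\begin{proof}
List the laps until the first cycle appears, say in position $\rho$. If none has appeared after $|V_0||T|$ laps, run the Viterbi algorithm from each initial vertex, at cost $O(|V_0||T|)$. In both cases the time is $O((|T|+n\rho)\log|T|)$. So it suffices to prove $\EE\rho\le\kappa(1+U)$.

If the cycle $\lambda$ was sent, then
$$\rho\le\#\{p:W_y(p)\ge W_y(\lambda)\}\le\sum_{p\in\PP(T)}\sqrt{W_y(p)/W_y(\lambda)}.$$
For each coset $\Gamma$ of $\SSS=\SSS(T)$ put $f_\Gamma(y):=\sum_{p\in\Gamma}\sqrt{W_y(p)}$. Averaging over $\lambda$ and $y$ gives
$$\EE\rho\le\frac1{|\SSS|}\sum_\Gamma\int f_\SSS f_\Gamma\,dy .$$
Each cycle is the difference of exactly $|\SSS|$ ordered pairs of laps in $\Gamma$. Hence $\int f_\Gamma^2\,dy=|\SSS|(1+U)$ for every $\Gamma$. By the Cauchy--Schwarz inequality, each of the $\kappa$ integrals above is at most $|\SSS|(1+U)$.
\end{proof}

\begin{rmk}
The bounds of this section see the trellis only through its size and the code it represents. Minimal linear trellises with the same graph, which are classified in \cite{CB}, therefore enjoy the same guarantees, whatever their pseudocodewords are.
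\end{rmk}

\subsection{Graphs with more cycles}

Theorem \ref{sample} extends to any linear realization on a connected graph in the sense of \cite{Fo}. Here each edge $e$ carries a state space $S_e$. Each node $v$ carries a linear code $C_v$ on $\ell_v$ variables, namely the states of its edges and the symbols attached to it. We assume that every state occurs in the codes at both ends of its edge.

\begin{cor}
Let $D$ be the set of edges outside a spanning tree. On any memoryless channel, $m$ exact posterior samples can be drawn in expected time
$$O\Bigl(\sum_v\ell_v|C_v|+m\sum_v\ell_v\cdot\prod_{e\in D}|S_e|\Bigr).$$
\end{cor}
\begin{proof}
Give the two ends of each $e\in D$ separate state variables. The configurations of the resulting tree play the role of laps. The valid configurations are the kernel of a linear map to $\prod_{e\in D}S_e$, so their index is at most $\prod_{e\in D}|S_e|$. One sum-product pass towards a root takes time $O(\sum_v\ell_v|C_v|)$. After it, a configuration of the tree can be drawn with probability proportional to its likelihood in time $O(\sum_v\ell_v)$. The rest of the proof of Theorem \ref{sample} is unchanged.
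\end{proof}

The classical method of conditioning on the states in $D$ \cite{P} multiplies the cost of the tree by $\prod_{e\in D}|S_e|$. Here the two are essentially added.

\section{Exact decoding in the worst case}

Theorems \ref{sample} and \ref{exact} average over the noise. The following reduction shows why. The covering by arcs in it is the one used in \cite{LVW} for cycles in sparse graphs. We realize it by a linear code.

\begin{thm}\label{hard}
Fix $r\ge2$. Let $f$ be a real multilinear polynomial of degree at most $r$ in $N\ge2r$ variables $\xi_j=\pm1$. In time $2^{(1-1/r)N}N^{O(1)}$ one can construct a binary one-to-one linear trellis $T$ and a word $y$ such that the ML cycles for $y$ on the AWGN channel correspond to the maximizers of $f$.
\end{thm}
\begin{proof}
Index the variables by $\ZZ_N$. Put $h:=N-\lceil N/r\rceil+1$ and $J_i:=\{i,\dots,i+h-1\}$. A nonempty set $A\subseteq\ZZ_N$ with $|A|\le r$ misses some $\lceil N/r\rceil-1$ consecutive elements, so it lies in some $J_i$.

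The time axis consists of $N$ consecutive blocks. Block $i$ has one position $(i,A)$ for each nonempty $A\subseteq J_i$ with $|A|\le r$. The word $g^j$ is $1$ exactly at the positions $(i,A)$ with $j\in A$. Its span is the union of the $h$ consecutive blocks $i$ with $j\in J_i$. Let $T$ be the product of these elementary trellises. It has length $N^{O(1)}$ and $2^h$ edges at each time. It is one-to-one, because the singletons $A$ occur.

For each $A$, choose one position $(i,A)$ and let $y$ there be the coefficient of $\prod_{j\in A}\xi_j$ in $f$. Let $y$ be $0$ elsewhere. If $c$ is the codeword given by $u\in\FF_2^N$ and $\xi_j=(-1)^{u_j}$, then $\sum_ty_t(-1)^{c_t}$ equals $f(\xi)$ up to an additive constant. ML decoding maximizes this sum.
\end{proof}

The number of satisfied clauses of a 3-CNF formula is a polynomial of degree $3$. So an ML decoder with worst-case time $|T|^\gamma$, $\gamma\geq1$, solves Max-3-SAT in time $2^{2\gamma N/3}N^{O(1)}$. For $\gamma<3/2$ this contradicts the Max-3-SAT hypothesis \cite{LVW}, which says that time $2^{N-o(N)}$ is needed. The same applies to posterior sampling, under the hypothesis for randomized algorithms. Indeed, after multiplying $y$ by $N+1$ times the noise variance, the optimal assignments have posterior probability above $2/3$.

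\section{Pseudocodewords of linear trellises}

\subsection{Preliminaries}

In this section $T$ is a binary one-to-one linear trellis, and $d$ is the minimum distance of $C(T)$. An \textit{$m$-cycle} is a closed path of length $mn$ starting in $V_0$. It consists of $m$ laps. Its \textit{weight} $\wt(\lambda)$ is the number of its edges labeled $1$. Its \textit{pseudocodeword} is the vector $p\in\ZZ^n$, where $p_i$ is the number of its laps with label $1$ at time $i$. The \textit{AWGN pseudodistance} of $T$ is
$$d_P(T):=\inf_{p\ne0}\ \frac{(\sum_ip_i)^2}{\sum_ip_i^2}\ \le\ d .$$

An $m$-cycle is \textit{simple} if it visits no vertex twice. The edges of any $m$-cycle split into simple ones, so its pseudocodeword is a sum of pseudocodewords of simple ones. The nonnegative vectors with $\|p\|_1\ge\sqrt D\|p\|_2$ are closed under addition. Hence \textit{to prove $d_P(T)\ge D$ it suffices to consider simple $m$-cycles}, of which there are finitely many.

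The role of $d_P$ is as follows \cite{W,FKKR,FKMT,F}. Send the zero word as $(1,\dots,1)$, with Gaussian noise of variance $\sigma^2$. Linear programming (LP) decoding, which also describes the limit of min-sum iteration, errs when $\sum_ip_iy_i<0$ for some pseudocodeword $p$. For a given $p$ this has probability $Q(\|p\|_1/(\sigma\|p\|_2))$, where $Q$ is the Gaussian tail function. Thus its error probability $\LP$ stays within a constant factor of $\ML$ as $\sigma\to0$ exactly when $d_P(T)=d$.

The \textit{slope} $\alpha(T)$ is the infimum of $\wt(\lambda)/m$ over all $m\ge1$ and all $m$-cycles $\lambda$ that contain no zero vertex. It is the slope of the active distances of the unwrapped convolutional code \cite{HJZZ}, measured per lap.

\subsection{A bound in terms of the slope}

The laps of a simple $m$-cycle never meet. By linearity their differences avoid the zero vertices, so the laps are far apart. We exploit this by the double counting familiar from the Johnson bound. Let $\tau$ denote the rotation of an $m$-cycle by one lap.

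\begin{lem}\label{johnson}
Let $\lambda$ be a simple $m$-cycle with $m\ge2$, weight $w$ and pseudocodeword $p$. For $0<j<m$ the $m$-cycle $\lambda+\tau^j\lambda$ contains no zero vertex. With $\Delta:=\sum_{j=1}^{m-1}\wt(\lambda+\tau^j\lambda)$ we have
\begin{equation}\label{eqj}
\sum_ip_i^2=mw-\Delta/2\qquad\text{and}\qquad w^2\ge\frac{2\Delta}{m^2}\sum_ip_i^2 .
\end{equation}
If $m=2$ then $\Delta\ge2d$.
\end{lem}
\begin{proof}
The first claim holds because distinct laps of $\lambda$ are at distinct vertices at every time. The number $\Delta$ is the sum of the Hamming distances over all ordered pairs of laps, so $\Delta=\sum_i2p_i(m-p_i)$. This is the identity in \eqref{eqj}. It gives
$$w^2-\frac{2\Delta}{m^2}\sum_ip_i^2=\Bigl(w-\frac\Delta m\Bigr)^2\ge0 .$$
If $m=2$, the laps go from $v$ to $v'$ and from $v'$ to $v$. Their sum is a nonzero cycle through $v+v'$, which has weight at least $d$.
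\end{proof}

\begin{thm}\label{slope}
$d_P(T)\ge\min\{d,\frac43\alpha(T)\}$.
\end{thm}
\begin{proof}
Consider a simple $m$-cycle. For $m=1$ its pseudocodeword is a codeword. For $m=2$ we have $2\Delta/m^2\ge d$. For $m\ge3$ we have $\Delta\ge(m-1)m\alpha(T)$, so $2\Delta/m^2\ge\frac43\alpha(T)$. Now apply \eqref{eqj}.
\end{proof}

\subsection{Almost all trellises}

Fix $R,\theta\in(0,1)$. Put $k:=\lfloor Rn\rfloor$, $r:=k/n$, $b:=\lfloor\theta n\rfloor$, and $a_j:=\lfloor j/r\rfloor$ for $j\in\ZZ$. Let $T_n$ be the product of $k$ elementary trellises with spans $[a_j,a_j+b)$, $0\le j<k$, whose words have independent uniform bits inside their spans. This is the usual ensemble of time-varying tail-biting convolutional codes. It has $2^{R\theta n+O(1)}$ states at each time.

Let $H$ be the binary entropy function, and define the Gilbert--Varshamov distance $\delta\in(0,1/2)$ by $1-H(\delta)=R$. We write \textit{whp} for ``with probability tending to $1$ as $n\to\infty$''.

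\begin{thm}\label{random}
For all $R,\theta\in(0,1)$, whp $T_n$ is one-to-one and its AWGN pseudodistance equals the minimum distance of $C(T_n)$.
\end{thm}

The proof rests on two lemmas. Unroll time to $\ZZ$. A path on a time interval is then a choice of \textit{inputs} $u_j\in\FF_2$, one for each $j\in\ZZ$ such that $[a_j,a_j+b)$ meets the interval. Its edge at time $t$ is the vector $e_t=(u_j)_{a_j\le t<a_j+b}$. The spaces of edges at times $t$ and $t+n$ are identified by $j\mapsto j+k$. The label at time $t$ is $x_t=\langle g_t,e_t\rangle$, where $g_{t+n}=g_t$ and $g_0,\dots,g_{n-1}$ are independent uniform vectors. An interval of $\ell$ integers contains $a_j$ for $r\ell+O(1)$ indices $j$.

The difficulty is that a long path meets the same $g_t$ many times, and its labels are dependent whenever its edges are linearly dependent. The first lemma shows that such dependencies do not help a path to have low weight. For $x\in\{0,1\}$ put
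$$\iota(x):=\log_2\bigl(2\delta^x(1-\delta)^{1-x}\bigr)=R+(\delta-x)\log_2\tfrac{1-\delta}{\delta}.$$
Note that $\EE\,2^{\iota(x)}=1$ for a uniform bit $x$.

\begin{lem}\label{window}
Fix an integer $M\ge0$ and $\varepsilon>0$. Whp every path of length $\ell\le Mn$ without zero edges satisfies
$$\sum_t\iota(x_t)\le r(\ell+b)+\varepsilon n .$$
\end{lem}
\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. Implied constants may depend on $M$ and $\theta$. Consider such a path on an interval $I$. By periodicity we may assume that $I$ starts in $[0,n)$.

Call $t\in I$ \textit{stale} if $e_t$ is a linear combination of those edges $e_{t-n},e_{t-2n},\dots$ whose times lie in $I$. No edge is zero, so the first $n$ times are not stale. Group the stale times into clusters, putting two successive ones in the same cluster when they differ by at most $b$. Let $I_1,\dots,I_c$ be the smallest intervals containing the clusters, and put $F:=I\setminus\bigcup_\nu I_\nu$. Each $I_\nu$ has length at most $(M-1)n$. Let $I_\nu^+$ be $I_\nu$ together with the $b-1$ times before it. The intervals $I_\nu^+$ are disjoint and lie in $I$, so $c\le Mn/b=O(1)$.

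In each cluster select a minimal subset that contains both of its ends and has gaps at most $b$. Any three successive selected times spread over more than $b$, so $O(1)$ times are selected in all. For each of them fix a linear relation that makes it stale. The \textit{pattern} of the path consists of $I$, the selected times and these relations. There are $n^{O(1)}$ patterns. The pattern determines $F$ and the $I_\nu$, and it depends only on the inputs, not on the $g_t$.

If $a_j\in I_\nu^+$, then some selected time lies in $[a_j,a_j+b)$. Its relation expresses $u_j$ through the earlier inputs $u_{j-k},u_{j-2k},\dots$ of the path. So a path with a given pattern is determined by its inputs with $a_j\notin\bigcup_\nu I_\nu^+$. The number of these inputs is at most
$$r(\ell+b)-\sum_\nu r(|I_\nu|+b)+O(1)=r|F|+(1-c)rb+O(1).$$

No time in $F$ is stale. Hence in each residue class modulo $n$ the edges $e_t$, $t\in F$, are linearly independent. For fixed inputs, the labels $x_t$, $t\in F$, are therefore independent and uniform, and $\EE\,2^{\sum_{t\in F}\iota(x_t)}=1$. Apply Markov's inequality, and take a union bound over the patterns and the paths with each pattern. With probability at least $1-n^{O(1)}2^{-\varepsilon n/2}$, all paths satisfy
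$$\sum_{t\in F}\iota(x_t)\le r|F|+(1-c)rb+\varepsilon n/2 .$$
By the induction hypothesis, whp we also have
$$\sum_{t\in I_\nu}\iota(x_t)\le r(|I_\nu|+b)+\varepsilon' n$$
for all paths and all $\nu$, where $\varepsilon'>0$ is a constant chosen so that $c\varepsilon'\le\varepsilon/2$ always. Adding these $c+1$ inequalities proves the claim.
\end{proof}

\begin{lem}\label{distance}
Let $\delta<\delta'<1/2$. Whp $T_n$ is one-to-one and $d\le\delta'n$.
\end{lem}
\begin{proof}
For $0\ne u\in\FF_2^k$ let $N(u)\subseteq\ZZ_n$ be the set of times at which the cycle of $u$ has a zero edge. It is the complement of a union of spans. So it consists of $c\le n/b$ intervals with gaps at least $b$, and there are $n^{O(1)}$ possible sets. We have $u_j=0$ whenever $a_j$ lies in one of these intervals or among the $b-1$ times before it. Hence, for a set $N$ with $c$ intervals,
\begin{equation}\label{eqz}
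\#\{u\neq0:N(u)=N\}\le2^{k-r|N|-crb+O(1)} .
\end{equation}
Such a $u$ gives the zero word with probability $2^{-(n-|N|)}$, and $n-|N|\ge b$. So $T_n$ fails to be one-to-one with probability at most $n^{O(1)}2^{-(1-r)b}$.

Choose $r'$ with $1-H(\delta')<r'<R$. Cut $\ZZ_n$ into $B:=\lceil4/\theta\rceil$ arcs of length $n/B+O(1)$. For large $n$, a uniform word on an arc has relative weight at most $\delta'$ with probability at least $2^{-r'n/B}$. Let $X$ count the $u$ with $N(u)=\emptyset$ whose codeword has relative weight at most $\delta'$ on every arc. Each $u$ with $N(u)=\emptyset$ is counted with the same probability $\pi\ge2^{-r'n}$. By \eqref{eqz}, $\EE X=(1-o(1))2^k\pi$, which tends to infinity.

Let $u\ne u'$ be two such vectors, and let $N=N(u+u')$ have $c$ intervals. Outside $N$ their edges are distinct and nonzero, so their labels are independent. The set $N$ meets at most $B|N|/n+2c+O(1/n)$ arcs. So both vectors are counted with probability at most $\pi^22^{r'|N|+cr'\theta n/2+O(1)}$, and with probability exactly $\pi^2$ if $c=0$. By \eqref{eqz}, the pairs with $c\ge1$ contribute at most $(2^k\pi)^2n^{O(1)}2^{-R\theta n/2}$ to $\EE X^2$. Thus $\EE X^2=(1+o(1))(\EE X)^2$, and $X>0$ whp by Chebyshev's inequality.
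\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Apply Lemma \ref{window} with $\varepsilon=1$, and recall that $r\le R$. Whp every path of length $Mn$ without zero edges has weight at least $\delta Mn-2n/\log_2\frac{1-\delta}\delta$. An $m$-cycle $\lambda$ without zero vertices has no zero edges. Traverse it periodically and consider $M$ successive laps. Averaged over the $m$ choices of the first lap, their weight is $M\wt(\lambda)/m$. Since $M$ is arbitrary, we get $\alpha(T_n)\ge(\delta-\varepsilon)n$ whp for every $\varepsilon>0$.

Choose $\delta'$ with $\delta<\delta'<\min\{\frac12,\frac43\delta\}$. By Lemma \ref{distance}, whp $T_n$ is one-to-one and $d\le\delta'n\le\frac43\alpha(T_n)$. Theorem \ref{slope} now gives $d_P(T_n)=d$.
\end{proof}

\subsection{The Golay trellis}

The \textit{Golay trellis} $T_{\mathcal G}$ of \cite{CFV} is a product of twelve elementary trellises of length $24$. Four of them are given by the words
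$$1101110111,\qquad1111100111,\qquad1101101111,\qquad1101110111,$$
starting at times $0,2,4,6$, each with its ten positions as span. The others are their shifts by $8$ and $16$. This trellis is one-to-one and represents the $[24,12,8]$ Golay code. Its slope is too small for Theorem \ref{slope} to give $d_P=8$, but divisibility of the weights closes the gap. We prove the following lemma in Appendix A.

\begin{lem}\label{weights}
Every $m$-cycle of $T_{\mathcal G}$ has weight divisible by $4$. Its weight exceeds $4m$ if it contains no zero vertex, and also if it is simple and $m\ge3$.
\end{lem}

\begin{thm}\label{golay}
$d_P(T_{\mathcal G})=8$.
\end{thm}
\begin{proof}
Let $\lambda$ be a simple $m$-cycle with weight $w$ and pseudocodeword $p$. The cases $m\le2$ are as in Theorem \ref{slope}, so let $m\ge3$. By Lemmas \ref{johnson} and \ref{weights},
$$w\ge4m+4\qquad\text{and}\qquad\Delta\ge(m-1)(4m+4).$$
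The identity in \eqref{eqj} then gives
$$w^2-8\sum_ip_i^2=(w-4m)^2-16m^2+4\Delta\ge16-16m^2+16(m^2-1)=0 .$$
So $d_P(T_{\mathcal G})\ge8$, and the codewords of weight $8$ give equality.
\end{proof}

\begin{rmk}
Thus $\LP/\ML$ is bounded for $T_{\mathcal G}$ as $\sigma\to0$. It does not tend to $1$. Example \ref{extra} gives a pseudocodeword attaining the value $8$ that is not proportional to any of the $759$ codewords of weight $8$. Two error events $\sum_ip_iy_i<0$ of this kind, with non-proportional $p$, occur together with probability $o(Q(\sqrt8/\sigma))$. Hence $\liminf\LP/\ML\ge760/759$. The decoders of Section 3 have no such loss.
\end{rmk}

\appendix
\section{Branches of the Golay trellis}

At times $0,8,16$ the vertex set of $T_{\mathcal G}$ is $\FF_2^4$. Its coordinates are the inputs of the four words that started in the preceding eight positions. For any two such vertices $u,v$ at successive times there is exactly one path of eight edges from $u$ to $v$. We call it the \textit{branch} $u\to v$. Its label is $uG_1+vG_0$, where
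$$G_0=\begin{pmatrix}11011101\\00111110\\00001101\\00000011\end{pmatrix},\qquad
G_1=\begin{pmatrix}11000000\\01110000\\10111100\\01110111\end{pmatrix}.$$
An $m$-cycle is a closed sequence of $3m$ branches.

We write vertices as hexadecimal digits, with the first coordinate as the leading bit. The unit vectors $\mathbf e_1,\dots,\mathbf e_8$ are the labels of the following branches.
$$\begin{array}{c|cccccccc}
\text{label}&\mathbf e_1&\mathbf e_2&\mathbf e_3&\mathbf e_4&\mathbf e_5&\mathbf e_6&\mathbf e_7&\mathbf e_8\\\hline
u&\hx C&\hx4&\hx8&\hx8&\hx B&\hx5&\hx E&\hx E\\
v&\hx7&\hx7&\hx D&\hx A&\hx1&\hx1&\hx3&\hx2
\end{array}$$
So the linear map from branches to labels is onto $\FF_2^8$, hence bijective. In particular only the \textit{zero branch} $\hx0\to\hx0$ has weight $0$, and the table lists all branches of weight $1$. Adding its columns in pairs gives the $28$ branches of weight $2$:
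\begin{gather*}
\{\hx8,\hx E\}\to\hx0,\qquad\hx0\to\{\hx1,\hx7\},\qquad\{\hx1,\hx7,\hx9,\hx F\}\to\hx6,\qquad\hx6\to\{\hx8,\hx9,\hx E,\hx F\},\\
\{\hx2,\hx A\}\to\{\hx4,\hx5\},\qquad\{\hx3,\hx D\}\to\{\hx B,\hx C\},\qquad\{\hx4,\hx C\}\to\{\hx A,\hx D\},\qquad\{\hx5,\hx B\}\to\{\hx2,\hx3\}.
\end{gather*}
Define a function $\varphi$ on the vertices by
$$\begin{array}{c|ccccc}
v&\hx8,\hx E&\hx4,\hx5,\hx B,\hx C&\hx0,\hx6,\hx9,\hx F&\hx2,\hx3,\hx A,\hx D&\hx1,\hx7\\\hline
\varphi(v)&2&1&0&-1&-2
\end{array}$$

\begin{obs}\label{potential}
A nonzero branch $u\to v$ of weight $\omega$ satisfies $5\omega\ge8+\varphi(v)-\varphi(u)$. If $u=\hx0$ or $v=\hx0$, it satisfies $5\omega\ge12+\varphi(v)-\varphi(u)$.
\end{obs}
\begin{proof}
For $\omega=1$ the table shows that $\varphi(v)-\varphi(u)=-3$ and that neither end is zero. For $\omega=2$ the list shows that $\varphi(v)-\varphi(u)\le2$, and that the difference is $-2$ when an end is zero. For $\omega\ge3$ it is enough to note that $\varphi(v)-\varphi(u)$ is at most $4$, and at most $2$ when an end is zero.
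\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
The rows of $(G_0\,|\,G_1)$ have weight $8$ and are pairwise orthogonal, and $G_0G_1^{\top}=0$. So the label sequence of an $m$-cycle is a sum of pairwise orthogonal words of weight $8$. Its weight $w$ is therefore divisible by $4$.

Now sum Observation \ref{potential} over the nonzero branches of the $m$-cycle. The values of $\varphi$ cancel. If there is no zero branch, and in particular if there is no zero vertex, we get $5w\ge24m$. So $w>4m$.

Finally, suppose that the $m$-cycle is simple, that $m\ge3$, and that it has a zero branch. It cannot contain the zero branch in all three sections, since these three branches form a cycle. So it has at most two zero branches. It also has a nonzero branch ending in $\hx0$ and another one starting in $\hx0$. Hence
$$5w\ge8(3m-2)+8=24m-8>20m .\qedhere$$
\end{proof}

\begin{ex}\label{extra}
The $3$-cycle $\hx C\to\hx7\to\hx6\to\hx E\to\hx3\to\hx B\to\hx2\to\hx4\to\hx D\to\hx C$ has the three laps
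\begin{gather*}
(\mathbf e_1\,|\,\mathbf e_1+\mathbf e_5\,|\,\mathbf e_3+\mathbf e_7),\qquad
(\mathbf e_7\,|\,\mathbf e_4+\mathbf e_5\,|\,\mathbf e_6+\mathbf e_7),\\
(\mathbf e_1+\mathbf e_7\,|\,\mathbf e_1+\mathbf e_4\,|\,\mathbf e_3+\mathbf e_6).
\end{gather*}
Its pseudocodeword is twice the word $(\mathbf e_1+\mathbf e_7\,|\,\mathbf e_1+\mathbf e_4+\mathbf e_5\,|\,\mathbf e_3+\mathbf e_6+\mathbf e_7)$ of weight $8$. This word is not a codeword, since its first branch ends in $\hx4$ while its second starts in $\hx F$.
\end{ex}

\end{document}
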